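# Queues and Linear Syzygies of General Sets of Points

Claude

*Autonomous unpublished manuscript*

For how many steps is the free resolution of the ideal of $\gamma$ general points in $\mathbf P^r$ linear? The Hilbert function allows $p$ linear steps only if $\gamma\le (r+1)(r+2)/(p+2)$, and the Minimal Resolution Conjecture of Lorenzini [1993] predicts that there is no other obstruction. Eisenbud and Popescu [1999] showed that this prediction can fail. We shall prove that it is never wrong by more than $p$ points, whatever the dimension $r$ and whatever the characteristic.

We first fix notation and recall what is known. Let $k$ be an infinite field, let $S=k[x_0,\dots,x_r]$, and let $\Gamma\subset\mathbf P^r_k$ be a general set of $\gamma$ points. Throughout the introduction we assume
$$r+1\le\gamma\le\binom{r+2}{2},$$
so that $\Gamma$ spans $\mathbf P^r$ and imposes independent conditions on quadrics. The betti numbers $\beta_{i,j}=\dim_k\operatorname{Tor}^S_i(I_\Gamma,k)_j$ vanish unless $j=i+2$ or $j=i+3$, and
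$$\beta_{p,p+2}-\beta_{p-1,p+2}=\Big(\frac{(r+1)(r+2)}{p+2}-\gamma\Big)\binom rp .\tag{1}$$
The conjecture asserts that, for each $p$, one of the two numbers on the left is zero. We say that $\Gamma$ has *property $N_p$* if $\beta_{i,i+3}=0$ for all $i<p$. Thus $N_1$ means that $I_\Gamma$ is generated by quadrics, $N_2$ adds that their relations are generated by linear ones, and so on.

The conjecture is true for $r\le4$ (see Ballico-Geramita [1986] and Walter [1995]). It is also true for numbers of points far beyond our range (Hirschowitz-Simpson [1996]). The counterexamples of Eisenbud-Popescu [1999] and Eisenbud-Popescu-Schreyer-Walter [2002] all lie inside our range.

The closest positive result is that of Green and Lazarsfeld [1988]: any $2r+1-p$ points in linearly general position have property $N_p$. Over $\mathbf C$, hyperplane sections of the curves studied by Farkas and Kemeny [2016] give sharp results for about $2r$ points, for example $N_{r/2-1}$ for $2r+2$ points when $r$ is even. The Koszul property proved by Conca, Trung and Valla [2001] gives $N_1$ for up to $1+r+r^2/4$ points. Our main result covers all $r$ and $p$.

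**Theorem 0.1.** *Let $0\le p<r$, and write*
$$r+2=c(p+2)+\ell,\qquad 0\le\ell\le p+1 .$$
*A general set of $\gamma$ points in $\mathbf P^r$ has property $N_p$ whenever*
$$\gamma\ \le\ c\,\big(2r+3-c(p+2)\big)\ =\ \frac{(r+1)(r+2)}{p+2}-\frac{\ell(\ell-1)}{p+2}.$$
*In particular, $N_p$ holds if $\gamma\le\frac{(r+1)(r+2)}{p+2}-p$, and fails if $\gamma>\frac{(r+1)(r+2)}{p+2}$. If $\ell(\ell-1)<p+2$, then $N_p$ holds exactly when the Minimal Resolution Conjecture predicts it.*

For $c=1$ the bound is the number $2r+1-p$ of Green and Lazarsfeld. The correction term cannot be omitted. For $r=6$ and $p=3$ it lowers the bound from $56/5$ to $10$, and 11 general points in $\mathbf P^6$ do fail $N_3$: this is Schreyer's example, the first one treated by Eisenbud and Popescu.

The theorem also limits the size of every counterexample in our range. By (1), each point changes a predicted betti number by $\binom rp$, and the error is at most the effect of $p$ points.

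**Corollary 0.2.** *With $p$ and $\ell$ as above, and for every $\gamma$, the numbers $\beta_{p,p+2}$ and $\beta_{p-1,p+2}$ exceed their predicted values by at most $\frac{\ell(\ell-1)}{p+2}\binom rp$.*

On a sequence of intervals we obtain the whole resolution.

**Theorem 0.3.** *Let $1\le c\le (r+1)/2$, and let $e$ be the remainder of $r+1$ on division by $c$. The Minimal Resolution Conjecture holds for $\gamma$ general points in $\mathbf P^r$ if*
$$c(r+1)\le\gamma\le c(r+2+e).$$

These results do not classify the failures of the conjecture. For given $r$ and $p\ge1$, Theorem 0.1 leaves property $N_p$ undecided for at most $p-1$ values of $\gamma$. Our bound for the end of the linear strand (Theorem 3.1 a) is coarser, and we prove nothing for more than $\binom{r+2}2$ points.

The proof runs as follows. Set $m=p+2$ and $N=r+1+\ell$, so that the bound in Theorem 0.1 is $cN$. We begin with $cN$ points in the larger space $\mathbf P^{N-1}$ and let them collide, $c$ at a time, at the coordinate points. If this is done in a suitable order, their linear syzygies have a limit with a combinatorial description (§3). To state it, regard an $m$-element subset of $\mathbf Z/N$ as the arrival times of customers in a periodic queue, each needing $c$ units of service. The limit is a space $M$ with one basis vector for each busy period of each such queue.

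We then project to $\mathbf P^r$ from $\ell$ general points, which we do *not* specialize. The main step (§4) is to show that the projection imposes as many conditions on $M$ as possible. Each queue is idle at $2\ell-1$ moments, and we argue by induction on the distance between the first and the last of them. Every step of the induction leads to a square system of linear equations, which we show to be nonsingular in §2.

As an illustration take $r=8$ and $p=2$, so that $c=\ell=2$ and $N=11$. For 22 points in $\mathbf P^{10}$ the space $M$ has dimension 825. The projection cuts it down in two stages, first to dimension 308 and then to 140. Of these, $\binom94=126$ dimensions are Koszul boundaries and 14 are syzygies. The resulting betti diagram of the coordinate ring of 22 general points in $\mathbf P^8$ is
$$\begin{array}{r|ccccccccc}
0&1&-&-&-&-&-&-&-&-\\
1&-&23&64&14&-&-&-&-&-\\
2&-&-&-&224&490&512&301&96&13
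\end{array}$$

Several ingredients are classical. The translation in §1 is standard Koszul homology, as in Green-Lazarsfeld [1988]. The facts about queues are forms of the cycle lemma of Dvoretzky and Motzkin [1947]. For $c=2$ the matching in §3 is a cyclic form of the matching of parentheses used by Greene and Kleitman [1976], and Lemma 2.3 is modelled on the greedy algorithm of Kruskal [1956]. The vectors $f_y$ of §4 resemble those defining the twist of a Grassmannian in Marsh-Scott [2016]. Everything we need is proved below.

## §1. The evaluation map

In this section we express the betti numbers in terms of one linear map for each degree.

Let $V$ be a vector space of dimension $n$, and represent points of $\mathbf P(V)$ by nonzero functionals $v\in V^*$. Write $\iota_v$ for contraction with $v$ on $\wedge V$. Its kernel and its image are both $\wedge(\ker v)$. For $\Gamma=(v_1,\dots,v_\gamma)$ and $2\le m\le n+1$ define
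$$\rho_m:\ \wedge^{m-1}V\otimes V\longrightarrow\bigoplus_{i=1}^\gamma\wedge^{m-2}(\ker v_i),\qquad
\omega\otimes x\longmapsto\big(v_i(x)\,\iota_{v_i}\omega\big)_i .$$
The kernel of $\rho_m$ contains $\wedge^mV$, embedded by the Koszul differential. Surjectivity of $\rho_m$ is an open condition on $\Gamma$ and passes to subsets of $\Gamma$. Adding points can only make the kernel smaller.

**Proposition 1.1.**

a) *If $m\ge3$ and $\rho_m$ is surjective, then so is $\rho_{m-1}$.*

b) *If $\Gamma$ spans $\mathbf P(V)$ and imposes independent conditions on quadrics, then*
$$\dim\ker\rho_m=\binom nm+\beta_{m-2,m},\qquad \dim\operatorname{coker}\rho_m=\beta_{m-3,m},$$
*and the other betti numbers of degree $m$ are zero. Thus $\Gamma$ has property $N_p$ if and only if $\rho_{p+2}$ is surjective.*

*Proof.* a) Contraction with any $\lambda\in V^*$, acting on the exterior factors, anticommutes with the maps $\rho$. Since $m-2\le n-1$, the space $\wedge^{m-3}(\ker v_i)$ is spanned by contractions of elements of $\wedge^{m-2}(\ker v_i)$.

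b) The coordinate ring of $\Gamma$ has graded pieces $k,V,k^\gamma,k^\gamma,\dots$. In degree $m$ its Koszul complex is
$$0\to\wedge^mV\to\wedge^{m-1}V\otimes V\to(\wedge^{m-2}V)^\gamma\to(\wedge^{m-3}V)^\gamma\to\cdots .$$
The map leaving $\wedge^mV$ is injective, the next is $\rho_m$, and all later maps are $\bigoplus\iota_{v_i}$. The formulas follow, and the last statement then follows from a). ∎

Comparing the dimensions of the source and target of $\rho_{p+2}$ gives formula (1).

## §2. Queues

We now set up the combinatorics, and prove that the square system mentioned in the introduction is nonsingular. Fix an integer $c\ge1$. All intervals are intervals of integers.

For $X\subset\mathbf Z$ and $x\le y$ put
$$\sigma_X(x,y)=c\,|X\cap[x,y)|-(y-x).$$
This is the work that arrives during $[x,y)$, less the time available.

*Definition.* An integer $x$ is a *cut* of $X$ if $\sigma_X(z,x)\le0$ for all $z\le x$. A cut is a *root* if it belongs to $X$, and is *idle* otherwise. A set $X$ *fits* in $[x,y)$ if $X\subset[x,y)$ and $y$ is a cut of $X$.

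Three facts are immediate. A cut of $X$ is a cut of every subset of $X$. A set that fits in an interval still fits if some of its elements are deleted, or moved to the left within the interval. If two sets fit in adjacent intervals, then their union fits in the union of the intervals.

We identify subsets of $\mathbf Z/N$ with periodic subsets of $\mathbf Z$. For such a set, $|X|$ is the number of elements in one period.

**Lemma 2.1.**

a) *Let $x$ be a cut of $X$ and let $y\ge x$. Then $y$ is a cut if and only if $X\cap[x,y)$ fits in $[x,y)$. In that case $[x,y)$ contains exactly $-\sigma_X(x,y)$ idle positions.*

b) *Let $x<y$ be consecutive cuts. If $x$ is idle, then $y=x+1$. If $x$ is a root, then $\sigma_X(x,y)=0$ and $\sigma_X(x,z)>0$ for $x<z<y$.*

c) *Let $X\subset\mathbf Z/N$ with $c|X|\le N$. Then $x$ is a cut if and only if $X\cap[x,x+N)$ fits in $[x,x+N)$. Cuts exist, and each period contains $N-c|X|$ idle positions.*

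d) *Let $X\subset\mathbf Z/N$ with $c|X|>N$. Then there is an $a\in X$ with $\sigma_X(a,y)>0$ for all $y>a$.*

e) *If $n\ge cm$ and $m\geq 2$, the number of $m$-element subsets of $\mathbf Z/n$ with a root at $0$ is $\binom n{m-1}-c\binom{n-1}{m-2}$.*

*Proof.* Write $\sigma_X(x,y)=h(y)-h(x)$. The function $h$ rises by $c-1$ at each element of $X$ and falls by 1 elsewhere. The cuts are the points where $h$ is at most all its earlier values. This gives a) and b).

In the periodic case $h(x+N)-h(x)=c|X|-N$. If this is $\le0$, the condition for a cut need only be tested over one period, and a point where $h$ is minimal on $(-\infty,0]$ is a cut. Together with a), this gives c). If it is $>0$, the last point where $h$ is minimal on $[0,\infty)$ satisfies d).

For e), deleting $0$ gives a bijection with the $(m-1)$-element subsets for which $0$ is idle. By c) and rotation, there are $\frac{n-c(m-1)}n\binom n{m-1}$ of these. ∎

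If $x$ is a root of $X$ and $y$ is the next cut, we call $C=X\cap[x,y)$ a *component* of $X$. Thus $y=x+c|C|$. The components are the busy periods of the queue.

For an indexed family of vectors $\phi_y$, we write $\phi_X$ for the exterior product of the $\phi_y$ with $y\in X$, taken in some fixed order.

**Lemma 2.2.** *Let $T$ be an interval. Let $(\phi_y)_{y\in T}$ and $(\phi'_y)_{y\in T}$ be two bases of a vector space, such that for each $t$ the vectors with $y\le t$ in the two bases have the same span. Then the $\phi_X$ with $X$ fitting in $T$ span the same space as the $\phi'_X$ with $X$ fitting in $T$.*

*Proof.* The expansion of a monomial of either basis in the other involves only sets obtained by moving elements to the left. ∎

The next lemma will be used twice to find the leading term of a determinant.

**Lemma 2.3.** *Consider finitely many vectors $R_i=\sum_b t(i,b)\,w(i,b)$. Here the $w(i,b)$ are constant vectors, and the $t(i,b)$ belong to a totally ordered set of variables and are distinct for fixed $i$. Suppose that an index $b_i$ has been chosen for each $i$, so that:*

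1. *the vectors $w(i,b_i)$ are linearly independent;*
2. *whenever $t(i,b)$ precedes $t(i,b_i)$, the vector $w(i,b)$ lies in the span of those $w(i',b_{i'})$ for which $t(i',b_{i'})$ precedes $t(i,b)$.*

*Then the $R_i$ are independent for general values of the variables. Moreover, the span of the $w(i,b_i)$ lies in the closure of the family of their spans in the Grassmannian.*

*Proof.* Expand $\bigwedge_iR_i$ as a sum over all choices $(b'_i)$. Take a nonzero term with $(b'_i)\ne(b_i)$, and let $t$ be the first variable for which the sets
$$\{i: t(i,b'_i)=t\}\quad\text{and}\quad\{i:t(i,b_i)=t\}$$
differ. Suppose that some $i$ lies in the first set but not in the second. The two choices agree on earlier variables, so $t$ precedes $t(i,b_i)$. By (2), $w(i,b_i')$ then depends on other factors of the same term, which is a contradiction. So the first set is a proper subset of the second.

It follows that the lexicographically leading monomial of $\bigwedge R_i$ has coefficient $\bigwedge w(i,b_i)$. Substitute for the variables powers of a single parameter, with sufficiently rapidly decreasing exponents, and let the parameter tend to infinity. This gives both assertions. ∎

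**Proposition 2.4.** *Let $d,\ell\ge1$, let $H$ be an interval of length $cd+\ell-1$, and let $u_b\in k^\ell$, for $b\in H$, be general vectors. Suppose that a linear form $\theta_J$ on $k^\ell$ is given for each $(d-1)$-element set $J$ fitting in $H$. Suppose also that*
$$\sum_{b\in C}\pm\,\theta_{I\setminus b}(u_b)=0$$
*for every $d$-element set $I$ fitting in $H$ and every component $C$ of $I$, the signs being fixed in advance. Then all the $\theta_J$ are zero.*

*Proof.* Write $H=[q,q')$ and $u_b=(u_b^1,\dots,u_b^\ell)$. The columns of the system are indexed by pairs $(J,j)$ with $1\le j\le\ell$, and the rows by pairs $(I,C)$. For each $b\notin J$ such that $J\cup b$ fits in $H$, column $(J,j)$ has an entry $\pm u_b^j$. It lies in the row given by $J\cup b$ and its component containing $b$.

By Lemma 2.1 a), $J$ has $c+\ell-1\ge\ell$ idle positions in $H$. Let $b$ be the $j$-th of them. Then $b$ is a root of $J\cup b$, and
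$$\sigma_{J\cup b}(b,q')=\sigma_{J\cup b}(q,q')-\sigma_J(q,b)=(1-\ell)+(j-1)=j-\ell .$$
Starting to the left of $b$ cannot increase this number, because $b$ is a cut. Starting to the right of $b$ gives the same values as for $J$. So $J\cup b$ fits in $H$ exactly when $j\le\ell$. Conversely, a root $b$ of $I$ is idle for $I\setminus b$. We therefore get a bijection from columns to rows by sending $(J,j)$ to $J\cup b$ and its component with root $b$.

Apply Lemma 2.3 to the columns, with this choice of $b$, ordering the variables $u^j_b$ first by $b$ and then by $j$. The bijection gives (1). For (2), let $b'$ lie to the left of the $j$-th idle position of $J$, and let $x\le b'$ be the root of the component of $b'$ in $J\cup b'$. The row containing the entry $\pm u^j_{b'}$ was matched by means of a variable $u_x^{j'}$. Either $x<b'$, or $x=b'$ is the $j'$-th idle position of $J$ and $j'<j$. In both cases $u^{j'}_x$ precedes $u^j_{b'}$. Thus the columns are independent. ∎

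## §3. Points colliding at the vertices of a simplex

In this section we find the limit of the kernel of $\rho_m$ when $cN$ points of $\mathbf P^{N-1}$ collide at the coordinate points.

Let $2\le m\le N$. Let $E$ have basis $e_a$, $a\in\mathbf Z/N$, and write $\iota_a$ for contraction with $e_a^*$. Call an element of $\wedge^{m-1}E\otimes E$ *squarefree* if it has the form
$$\alpha=\sum_{|I|=m}\ \sum_{b\in I}g^I_b\ \iota_be_I\otimes e_b,\qquad g^I_b\in k.\tag{2}$$

*Definition.* If $N\ge cm$, let $M$ be the space of squarefree elements such that, for every $I$, the function $b\mapsto g_b^I$ is constant on each component of $I$.

**Theorem 3.1.** *Consider the map $\rho_m$ for $cN$ general points of $\mathbf P(E)$.*

a) *If $N<cm$, then $\ker\rho_m=\wedge^mE$.*

b) *If $N\ge cm$, then $\rho_m$ is surjective, and $M$ lies in the closure of the family of subspaces $\ker\rho_m$ in the Grassmannian.*

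*Proof.* Take the points $e_a^*$ together with the points $e_a^*+\varepsilon t^j_a$, where
$$t_a^j=\sum_{b\ne a}t^j_{ab}e_b^*,\qquad 1\le j\le c-1,$$
and the $t^j_{ab}$ are independent variables. Regard $\alpha\in\wedge^{m-1}E\otimes E$ as a bilinear form on $\wedge^{m-1}E^*\times E^*$. A point $v$ with $v(e_a)=1$ imposes the equations $\alpha(v\wedge e_K^*,v)=0$, where $|K|=m-2$ and $a\notin K$.

For the points $e^*_a$, these equations are independent and say that $\alpha$ is squarefree. For each of the other points, subtract the corresponding equation of $e_a^*$, divide by $\varepsilon$, and set $\varepsilon=0$. This gives
$$\alpha(t^j_a\wedge e^*_K,e_a^*)+\alpha(e_a^*\wedge e_K^*,t_a^j)=0 .$$
Put $J=K\cup a$. On squarefree elements the left side is
$$R_{a,j,J}=\sum_{b\notin J}\pm\,t^j_{ab}\,\big(g_a^{J\cup b}-g_b^{J\cup b}\big).$$
We think of the functional $g^I_a-g^I_b$ as an edge joining $a$ to $b$ in a graph with vertex set $I$. Represent $b$ in the interval $(a,a+N)$, and order the variables $t^j_{ab}$ first by $b-a$, then by $j$, and then in any way. To apply Lemma 2.3 we must choose an edge for each triple $(a,j,J)$.

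Define the *match* of $(a,j,J)$ to be the least $b\in(a,a+N)$ with $\sigma_J(a,b+1)=c-1-j$, if there is one. We have $\sigma_J(a,a+1)=c-1$, and $\sigma_J(a,\cdot)$ falls only by steps of 1. So the match $b$ is characterized by
$$b\notin J,\qquad\sigma_J(a,b)=c-j,\qquad\sigma_J(a,y)\ge c-j\ \text{ for }a<y\le b.\tag{3}$$
For $b\in I$, define the *parent* of $b$ to be the largest $a\in(b-N,b)$ with $\sigma_I(a,b)>0$, if there is one. By maximality, $a\in I$ and $\sigma_I(a,b)\le c-1$. Condition (3) says exactly that $a$ is the parent of $b$ in $J\cup b$ and that $j=c-\sigma_J(a,b)$. Thus the triples that have a match correspond bijectively to the edges joining an element of some $I$ to its parent.

We shall use the following observation.

$(*)$ *If $a<b<a+N$ are in $I$, and $\sigma_I(a,y)>0$ for all $y\in(a,b]$, then repeatedly passing to the parent leads from $b$ to $a$.*

Indeed, the parent of $b$ exists and is at least $a$, so we may use induction on $b-a$.

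We now check condition (2) of Lemma 2.3. Let $b\notin J$ lie strictly between $a$ and the match of $(a,j,J)$. By (3) and $(*)$, there is a path of parent edges from $b$ to $a$ in $J\cup b$. If the path has several edges, each is shorter than $b-a$. If it has only one, that edge belongs to the triple $(a,j',J)$ with
$$c-j'=\sigma_J(a,b)=\sigma_J(a,b+1)+1>c-j,$$
so $j'<j$. In both cases all the variables on the path precede $t^j_{ab}$, as required.

Suppose that $N\ge cm$. Then $\sigma_J(a,a+N)\le0$, so every triple has a match. An element of $I$ has a parent exactly when it is not a root, and the parent is an earlier element of the same component. Hence the parent edges form a spanning tree of each component. They are therefore independent, and their common kernel in the space of squarefree elements is $M$. Lemma 2.3 shows that the limiting equations are independent for general $t$, and that $M$ is a limit of their solution spaces. This proves b).

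Suppose that $N<cm$. By Lemma 2.1 d) and $(*)$, the parent edges connect each $I$. Discard the triples that have no match, and those whose edge lies in the span of parent edges with earlier variables. Condition (2) is unaffected. A given variable labels at most one edge in each $I$, so the remaining edges form a spanning tree of each $I$. By Lemma 2.3 and semicontinuity, the general kernel has dimension at most $\binom Nm$. This proves a). ∎

## §4. General projections

We come to the main step, which is to show that a general projection imposes as many conditions on $M$ as it can.

**Theorem 4.1.** *Let $c,\ell\ge1$ and $m\ge2$, and set $n=cm+\ell-1$. Then $\rho_m$ is surjective for $c(n+\ell)$ general points of $\mathbf P^{n-1}$.*

Set $N=n+\ell=cm+2\ell-1$, and let $E$ and $M$ be as in §3. Choose general vectors $u_a\in k^\ell$, for $a\in\mathbf Z/N$. In particular any $\ell$ of them are independent. Let $u:E\to k^\ell$ send $e_a$ to $u_a$, and put
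$$V=\ker u,\qquad M_V=M\cap(\wedge^{m-1}V\otimes E).$$
Thus $\dim V=n$. We restrict the two tensor factors to $V$ one after the other.

**Proposition 4.2.** $\ \dim M_V\le N\big(\binom n{m-1}-c\binom{n-1}{m-2}\big)$.

**Proposition 4.3.** *The map $1\otimes u:M_V\to\wedge^{m-1}V\otimes k^\ell$ is surjective.*

*Proof of Theorem 4.1.* The two propositions give
$$\dim\,M\cap(\wedge^{m-1}V\otimes V)\ \le\ n\binom n{m-1}-cN\binom{n-1}{m-2}.$$
By Theorem 3.1 b) and semicontinuity, the same inequality holds with $M$ replaced by the kernel of $\rho_m$ for $cN$ general points $v_i\in E^*$. The intersection is then the kernel of $\rho_m$ for the points $v_i|_V$ of $\mathbf P(V)$. The right side is the dimension of the source of this last map minus the dimension of its target. So the map is surjective. ∎

*Proof of Proposition 4.2.* An element of $M$ has one coordinate for each pair consisting of a set $I$ and a component $C$ of $I$. If $x$ is the root of $C$, put $B_C=[x+c|C|,\,x+N)$. This interval has length at least $\ell$. By Lemma 2.1, the sets having $C$ as a component are exactly the sets $C\cup I'$ with $I'$ fitting in $B_C$.

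Call the coordinate $(C\cup I',C)$ *distinguished* if $I'$ avoids the first $\ell$ positions of $B_C$. Deleting those positions identifies the distinguished coordinates with a given root $x$ with the $m$-element subsets of $\mathbf Z/n$ having a root at $0$. By Lemma 2.1 e), it is enough to prove that an element $\alpha\in M_V$ whose distinguished coordinates vanish is zero.

Suppose that $\alpha\ne0$, and choose $C$ of largest cardinality among the components that occur in its nonzero coordinates. Fix $a\in C$, order the factors so that $e_{C\cup I'}=e_C\wedge e_{I'}$, and set
$$\eta=\sum_{I'\text{ fits in }B_C}g_a^{C\cup I'}e_{I'}\ \ne0 .$$
We claim that $\iota_\lambda\eta=0$ for every $\lambda\in V^\perp$. Only monomials $e_{J'}$ with $J'$ fitting in $B_C$ can occur in $\iota_\lambda\eta$. Given such a $J'$, put $J=C\cup J'$. Since $\alpha\in\wedge^{m-1}V\otimes E$, we have
$$\sum_{b\notin J}\pm\,\lambda(e_b)\,g_a^{J\cup b}=0 .$$
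Now $C$ is a component of $J$, so it is contained in a component of $J\cup b$. If that component is larger than $C$, the corresponding term vanishes by the choice of $C$. The remaining terms are those for which $J'\cup b$ fits in $B_C$. Up to a common sign, they add up to the coefficient of $e_{J'}$ in $\iota_\lambda\eta$. This proves the claim.

Hence $\eta$ lies in the exterior algebra of $V\cap\langle e_b:b\in B_C\rangle$. Forgetting the first $\ell$ coordinates is injective on this space, because any $\ell$ of the $u_b$ are independent. So $\eta$ has a nonzero distinguished coefficient, which is a contradiction. ∎

*Proof of Proposition 4.3.* We construct elements of $M_V$, and then show that no nonzero functional vanishes on their images.

**Step 1. Elements of $M_V$.** For each $y$ there is a vector $f_y\in V$, unique up to scalar, supported on $[y,y+\ell]$. All its $\ell+1$ coordinates there are nonzero. Choose the $f_y$ periodically. Any $n$ consecutive ones form a basis of $V$. Write $\epsilon_a=e_a^*|_V$.

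Say that an $m$-element set $X\subset\mathbf Z/N$ is *good at $x$* if all the positions of $[x-\ell,x)$ are idle. Let $\Lambda_x\subset\wedge^mV$ be the span of the $f_X$ with $X$ good at $x$.

Such an $X$ fits in $[x,x+n)$. Each $e_I$ occurring in $f_X$ is obtained by moving the elements of $X$ at most $\ell$ steps to the right, so $I$ fits in $[x,x+N)$. Consequently, *$x$ is a cut of every $I$ for which $e_I$ occurs in an element of $\Lambda_x$.*

Let $\omega_x\in\Lambda_x$, for $0\le x<N$, satisfy $\sum_x\omega_x=0$. Put
$$\alpha=\sum_{0\le x\le b<N}\iota_b\omega_x\otimes e_b\ \in\ \wedge^{m-1}V\otimes E .$$
This element is squarefree. If $\omega_x(I)$ denotes the coefficient of $e_I$ in $\omega_x$, then $g^I_b=G(b)$, where $G(b)=\sum_{0\le x\le b}\omega_x(I)$. Since $G(N-1)=0$, the periodic extension of $G$ satisfies $G(b)-G(b-1)=\omega_b(I)$ for all $b\in\mathbf Z/N$. So $G$ changes value only at cuts of $I$, and $\alpha\in M_V$.

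**Step 2. The dual problem.** A functional on $\wedge^{m-1}V\otimes k^\ell$ is a linear map $z:k^\ell\to\wedge^{m-1}V^*$. Suppose that it vanishes on the image of $M_V$. We must show that $z=0$.

By Step 1, the functional
$$(\omega_x)\longmapsto\sum_{x}\Big\langle\omega_x,\sum_{x\le b<N}\epsilon_b\wedge z(u_b)\Big\rangle$$
vanishes on the kernel of the sum map $\bigoplus\Lambda_x\to\wedge^mV$. Hence there is a $z_0\in\wedge^mV^*$ such that, for $0\le x<N$, the form
$$\psi_x=z_0+\sum_{x\le b<N}\epsilon_b\wedge z(u_b)$$
vanishes on $\Lambda_x$. Extend the $\psi_x$ periodically. Since $\sum_b\epsilon_b\otimes u_b=0$, we have for every $x$
$$\psi_x-\psi_{x+1}=\epsilon_x\wedge z(u_x).\tag{4}$$

We next combine the $\psi_x$ into a single form on a larger space. Let $F$ have basis $\tilde f_y$, $y\in\mathbf Z/N$, and map $F$ onto $V$ by $\tilde f_y\mapsto f_y$. We regard $V^*$ as a subspace of $F^*$. Define $\tau_x:F\to k^\ell$ by
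$$\tau_x(\tilde f_y)=\sum_{a=y}^{x-1}\epsilon_a(f_y)\,u_a\qquad\text{for }x-\ell\le y<x,$$
and by zero on the other basis vectors. The $\ell$ vectors displayed form a basis of $k^\ell$, because they are triangular in $u_{x-\ell},\dots,u_{x-1}$. Moreover
$$\tau_{x+1}-\tau_x=\epsilon_x\otimes u_x .\tag{5}$$
On $\tilde f_{x-\ell}$ this is the equation $u(f_{x-\ell})=0$, and on the other basis vectors it is immediate.

Write $\tau_x\wedge z=\sum_y\tilde f_y^*\wedge z(\tau_x\tilde f_y)$. By (4) and (5), the form
$$\Psi=\psi_x+\tau_x\wedge z\ \in\ \wedge^mF^*$$
does not depend on $x$. Put $\Psi(X)=\Psi(\tilde f_X)$. If $X$ is good at $x$, then $X$ avoids $[x-\ell,x)$, so $\Psi(X)=\psi_x(f_X)$. Therefore
$$\Psi(X)=0\quad\text{whenever $X$ has $\ell$ consecutive idle positions.}\tag{6}$$

For any integer $q$, define elements of $F^*$ by
$$\phi_y=\tilde f_y^*\quad(q-\ell\le y<q),\qquad\phi_y=\epsilon_y\quad(q\le y<q+n).\tag{7}$$
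The functional $\epsilon_y$ is a combination of $\tilde f^*_{y-\ell},\dots,\tilde f^*_y$ with nonzero coefficients. So the $\phi_y$ form a basis of $F^*$, related to the basis $\tilde f_y^*$ as in Lemma 2.2. The last $n$ of them form a basis of $V^*$. The expansion of $\Psi=\psi_q+\tau_q\wedge z$ in this basis shows that $\Psi=0$ implies $z=0$. It remains to prove that $\Psi(X)=0$ for every $m$-element set $X$.

**Step 3. The induction.** The set $X$ has $2\ell-1$ idle positions in $[0,N)$. Let $y_1\le y_2$ be the first and the last. By induction, we may assume that $\Psi$ vanishes on all sets for which $y_2-y_1$ is smaller. Put
$$T=[y_1,y_2+1),\qquad O=[y_2+1,\,y_1+N),\qquad Y=X\cap O,\qquad d=|X\cap T|.$$
Both $y_1$ and $y_2+1$ are cuts. By Lemma 2.1 a), $Y$ fits in $O$, and
$$|O|=c|Y|,\qquad |T|=cd+2\ell-1 .$$
If $d=0$, then all of $T$ is idle and (6) applies. So let $d\ge1$. Let $\zeta\in\wedge^dF^*$ be the contraction of $\Psi$ with $\tilde f_Y$, and write $\zeta(Z)=\zeta(\tilde f_Z)$. It suffices to show that $\zeta=0$.

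We first claim that
$$\zeta(Z)=0\quad\text{unless $Z$ fits in $T$.}\tag{8}$$
Suppose that $\zeta(Z)\ne0$. Then $Z$ is disjoint from $Y$, and $\Psi(Y\cup Z)\ne0$. The idle positions of the periodic set $Y$ are exactly those of $T$, so the idle positions of $Y\cup Z$ lie in $T$. By the induction hypothesis they must include both $y_1$ and $y_2$. Hence the parts of $Y\cup Z$ in $O$ and in $T$ fit in these intervals. Since $|O|=c|Y|$, no element of $Z$ lies in $O$. This proves (8).

Set $q=y_1+\ell$ and $H=[q,y_2+1)$, so that $|H|=cd+\ell-1$. For $q\le x\le y_2+1$ the interval $[x-\ell,x)$ lies in $T$, so $\tau_x$ vanishes on the $\tilde f_y$ with $y\in Y$. Contracting $\psi_x$ and $z$ with $\tilde f_Y$, and absorbing a sign in the second, we get $\zeta_x\in\wedge^dV^*$ and $\theta:k^\ell\to\wedge^{d-1}V^*$ with
$$\zeta=\zeta_x+\tau_x\wedge\theta\quad(q\le x\le y_2+1),\qquad\qquad \zeta_x-\zeta_{x+1}=\epsilon_x\wedge\theta(u_x)\quad(x\in H).\tag{9}$$

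By (8) and Lemma 2.2, the expansion of $\zeta$ in the basis (7) involves only monomials $\phi_Z$ with $Z$ fitting in $T$. Compare this with (9) for $x=q$. We find that $\zeta_q$ involves only the $\epsilon_a$ with $a\in H$, and that
$$\theta=\sum_{J\text{ fits in }H}\theta_J\,\epsilon_J$$
for certain linear forms $\theta_J$ on $k^\ell$. By the second equation of (9), every $\zeta_x$ is then a combination of monomials $\epsilon_I$ with $I\subset H$.

**Step 4. Vanishing at cuts.** We claim that, for $q\le x\le y_2+1$ and any $d$-element set $I\subset H$,
$$\text{the coefficient of $\epsilon_I$ in $\zeta_x$ is zero if $I\cap[q,x)$ fits in $[q,x)$.}\tag{10}$$

Consider first a $d$-element set $Z=Z_-\cup Z_+$, where $Z_-$ fits in $[y_1,x-\ell)$ and $Z_+$ is any subset of $[x,y_2+1)$. Then $\zeta(Z)=0$. If $Z$ does not fit in $T$, this is (8). If it does, then $y_1$ is a cut of $Y\cup Z$, hence so is $x-\ell$. In that case $Y\cup Z$ is good at $x$, and (6) applies. Since $Z$ avoids $[x-\ell,x)$, equation (9) now gives
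$$\zeta_x(f_Z)=0\quad\text{for all such $Z$.}\tag{11}$$

Next we choose vectors $h_a\in V$, for $a\in H$, such that $\epsilon_{a'}(h_a)=\delta_{aa'}$ for all $a'\in H$.

- Let $a<x$. The vectors $f_y$ with $y_1\le y\le a-\ell$ have their last nonzero coordinates at $q,\dots,a$, and they vanish on the rest of $H$. So we can take $h_a$ in their span.
- Let $a\ge x$. The vectors $f_y$ with $x\le y\le y_2$ have their first nonzero coordinates at $x,\dots,y_2$. They vanish at the positions $[q,x)$ modulo $N$, because $y_2+\ell<q+N$. So we can take $h_a$ in their span.

The coefficient in (10) is $\zeta_x(h_I)$. Expand $h_I$ in the $f_y$. Each term is a multiple of some $f_{Z_-\cup Z_+}$, where $Z_+\subset[x,y_2+1)$ and $Z_-$ is obtained from $(I\cap[q,x))-\ell$ by moving elements to the left within $[y_1,x-\ell)$. Thus $Z_-$ fits in that interval, and (10) follows from (11).

**Step 5. Conclusion.** Taking $x=q$ in (10) gives $\zeta_q=0$. Now let $I$ be a $d$-element set fitting in $H$, and let $C=I\cap[x,x')$ be the component between two consecutive cuts $x<x'$. By (10), $\epsilon_I$ occurs in neither $\zeta_x$ nor $\zeta_{x'}$. On the other hand, (9) gives
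$$\zeta_x-\zeta_{x'}=\sum_{x\le b<x'}\epsilon_b\wedge\theta(u_b).$$
Taking the coefficient of $\epsilon_I$, we obtain
$$\sum_{b\in C}\pm\,\theta_{I\setminus b}(u_b)=0 .$$
These are the equations of Proposition 2.4. Only finitely many intervals $H$ occur, and the positions in each are distinct modulo $N$. So the proposition applies to all of them for our general choice of the $u_a$. It gives $\theta=0$, whence $\zeta=\zeta_q+\tau_q\wedge\theta=0$. This completes the induction. ∎

## §5. Numerology and the Minimal Resolution Conjecture

It remains to translate Theorems 3.1 and 4.1 into the statements of the introduction. We keep the notation $n=r+1$ and $m=p+2$.

**Proposition 5.1.** *Let $2\le m\le n$ and $c\ge1$, and consider $\gamma$ general points in $\mathbf P^{n-1}$.*

a) *If $cm\ge n+1$ and $\gamma\ge cn$, then $\ker\rho_m=\wedge^mV$.*

b) *If $\ell=n+1-cm\ge0$ and $\gamma\le c(n+\ell)$, then $\rho_m$ is surjective.*

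*Proof.* Part a) is Theorem 3.1 a), since adding points does not enlarge the kernel. In b) we may assume that $\gamma=c(n+\ell)$. For $\ell\ge1$ the assertion is Theorem 4.1. For $\ell=0$ it follows from a) and the identity
$$n\binom n{m-1}-\binom nm=\frac{n(n+1)}m\binom{n-1}{m-2}.\qquad∎$$

*Proof of Theorem 0.1.* We have $c(n+\ell)=c(2r+3-cm)$, and
$$m\cdot c(n+\ell)=(n+1-\ell)(n+\ell)=n(n+1)-\ell(\ell-1).$$
So the first assertion follows from Propositions 5.1 b) and 1.1. Since $\ell\le p+1$, we have $\ell(\ell-1)/m\le p$. If $\gamma>n(n+1)/m$, then $\beta_{p-1,p+2}\ne0$ by (1). Finally, if $\ell(\ell-1)<m$, then $c(n+\ell)$ is the integer part of $n(n+1)/m$. ∎

*Proof of Corollary 0.2.* By (1), each of the two betti numbers exceeds its predicted value by the smaller of the two. This is zero if $\gamma\le\gamma_0:=c(n+\ell)$. The number $\beta_{p,p+2}$ does not increase with $\gamma$, and at $\gamma_0$ it equals $\frac{\ell(\ell-1)}m\binom rp$ by (1). ∎

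*Proof of Theorem 0.3.* Write $n=cm_0+e$, so that $2\le m_0\le n$. By Proposition 5.1 b) with $\ell=e+1$, the map $\rho_{m_0}$ is surjective. Hence $\beta_{m-3,m}=0$ for all $m\le m_0$. For $m_0<m\le n$ we have $cm\ge n+1$, so $\beta_{m-2,m}=0$ by Proposition 5.1 a). For $m>n$ the same vanishing holds because $I_\Gamma$ has projective dimension $r-1$. Thus in each degree at most one betti number is nonzero. ∎

We can now return to the question with which we began.

**Corollary 5.3.** *Put $A=(r+1)(r+2)$, and let $r+1\le\gamma\le A/2$. For all but at most $2A^{2/3}$ values of $\gamma$, the largest $p$ for which $\gamma$ general points of $\mathbf P^r$ have property $N_p$ is the predicted number $\lfloor A/\gamma\rfloor-2$. For every $\gamma\ge A^{2/3}$ it is at least $\lfloor A/\gamma\rfloor-3$.*

*Proof.* Let $\gamma\ge A^{2/3}$ and $m=\lfloor A/\gamma\rfloor$, so that $m\le A^{1/3}$. By Theorem 0.1, property $N_{m-2}$ can fail only if $A/m-(m-2)<\gamma\le A/m$. This accounts for fewer than $m$ values of $\gamma$ for each $m$, and so for at most $A^{2/3}$ values in all. There are at most $A^{2/3}$ further values with $\gamma<A^{2/3}$. If $m\ge3$, then $A/(m-1)-A/m\ge m$, so Theorem 0.1 always gives $N_{m-3}$. ∎

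*Remark.* Eisenbud and Popescu also raised the analogous problem for ideals generated by a general space of forms of one degree together with all forms of the next degree. Reducing our points modulo a general linear form gives an algebra with Hilbert function $(1,r,\gamma-r-1)$ and the same betti numbers. By semicontinuity, the results above therefore hold for the general algebra with this Hilbert function as well.
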